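# A short proof of the small noise limit of order-based diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain and Reygner found the small noise limit of Brownian particles whose drifts depend on their ordering in three situations: rank-based drifts, drifts satisfying a stability condition, and two particles. We give short, self-contained proofs of all three results. For the first two, the proofs also give a mean square rate of convergence.

## 1. The theorem

Let $n\ge2$. For $x\in\mathbb R^n$, let $\bar\Sigma x$ be the set of permutations $\sigma\in S_n$ with $x_{\sigma(1)}\le\dots\le x_{\sigma(n)}$, and let $\Sigma x$ be its lexicographically first element. Given $b:S_n\to\mathbb R^n$ and a standard Brownian motion $W$ in $\mathbb R^n$, consider
$$
X^\epsilon_t=x^0+\int_0^t b(\Sigma X^\epsilon_s)\,ds+\sqrt{2\epsilon}\,W_t. \tag{1}
$$

We write $|\cdot|$ for the Euclidean norm and $\|x\|_T=\sup_{t\le T}|x_t|$. *Convergence in law* refers to $C([0,T],\mathbb R^n)$ for every $T$. We say that $X^\epsilon\to x$ *in mean* if $\mathbb E\|X^\epsilon-x\|_T^p\to0$ for all $T$ and all $1\le p<\infty$.

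The increasing rearrangement of $x$ is $x^\uparrow\in D=\{y_1\le\dots\le y_n\}$. For $\sigma\in S_n$, define $y^\sigma$ by $y^\sigma_{\sigma(i)}=y_i$. Thus $x=(x^\uparrow)^{\Sigma x}$.

The *sticky particle path* $\xi$ with initial position $y^0\in D$ and initial velocity $\beta\in\mathbb R^n$ is defined as follows [BG]. The indices are grouped into clusters of consecutive indices, initially singletons. Each cluster moves with the average of its $\beta_i$. Whenever two adjacent clusters have the same position and the left one is at least as fast as the right one, they merge. This rule is applied as often as possible, including at time $0$.

**Theorem.**

**A. Rank-based drifts.** *Suppose that $b(\sigma)=\beta^\sigma$ for some $\beta\in\mathbb R^n$. Let $\xi$ be the sticky particle path with initial position $(x^0)^\uparrow$ and initial velocity $\beta$. Then*
$$
\mathbb E\|(X^\epsilon)^\uparrow-\xi\|_T^2\le(2n+4\sqrt{2n})\,\epsilon T. \tag{2}
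$$
*For each $T$ there are random permutations $\sigma^\epsilon$, uniformly distributed on $\bar\Sigma x^0$, and a constant $C$ independent of $\epsilon$, such that*
$$
\mathbb E\|X^\epsilon-\xi^{\sigma^\epsilon}\|_T^2\le C\epsilon. \tag{3}
$$
*In particular, $X^\epsilon$ converges in law to $\xi^\sigma$ with $\sigma$ uniform on $\bar\Sigma x^0$. The convergence is in mean if the paths $\xi^\sigma$, $\sigma\in\bar\Sigma x^0$, all coincide.*

**B. Stable order-based drifts.** *Let $x^0=0$ and $d=n-1$. Let $\Pi$ be the orthogonal projection onto $H=\{z:\sum z_i=0\}$, and put $Z^\epsilon=\Pi X^\epsilon$. Suppose that*
$$
\frac1k\sum_{i\le k}b_{\sigma(i)}(\sigma)\ \ge\ \frac1{n-k}\sum_{i>k}b_{\sigma(i)}(\sigma)
\qquad(\sigma\in S_n,\ 1\le k<n). \tag{SC}
$$
*Then*
$$
\mathbb E\|Z^\epsilon\|_T^2\le(2d+4\sqrt{2d})\,\epsilon T. \tag{4}
$$
*Suppose further that all the inequalities in (SC) are strict. Then the diffusion $Z^1$ on $H$ has a unique stationary law $\mu$. From every starting point and for every bounded Borel $f$, we have $t^{-1}\int_0^tf(Z^1_s)\,ds\to\mu(f)$ almost surely. The vector $V=\int b(\Sigma z)\,\mu(dz)$ has equal coordinates, and*
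$$
\mathbb E\sup_{t\le T}|X^\epsilon_t-Vt|^2\le C\epsilon T, \tag{5}
$$
*where $C$ depends only on $n$ and $b$.*

**C. Two particles.** *Let $n=2$, $b^-=b_1(12)-b_2(12)$ and $b^+=b_1(21)-b_2(21)$. If $x^0_1=x^0_2$, then $X^\epsilon-x^0$ has the following limit. The convergence is in law in case (i) and in mean otherwise.*

| Case | Condition | Limit at time $t$ |
|---|---|---|
| (i) | $b^-<0<b^+$ | $b(21)t$ with probability $b^+/(b^+-b^-)$, otherwise $b(12)t$ |
| (ii) | $b^-\ge0,\ b^+>0$ | $b(21)t$ |
| (iii) | $b^-<0,\ b^+\le0$ | $b(12)t$ |
| (iv) | $b^-\ge0\ge b^+,\ b^-\ne b^+$ | $(\rho\,b(12)+(1-\rho)b(21))t$, where $\rho=-b^+/(b^--b^+)$ |
| (v) | $b^-=b^+=0$ | $b(12)\zeta_t+b(21)(t-\zeta_t)$, where $\zeta_t=\int_0^t\mathbf 1_{\{W_1(s)\le W_2(s)\}}ds$ |

*Now let $x_1^0>x_2^0$, the opposite case being symmetric. If $b^+\ge0$, then $X^\epsilon\to x^0+b(21)t$ in mean. If $b^+<0$, then $X^\epsilon$ converges in mean to*
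$$
x^0+b(21)(t\wedge t^*)+V(t-t^*)^+,\qquad t^*=(x_1^0-x_2^0)/|b^+|,
$$
*where $V$ is the velocity given by (iii) or (iv).*

### Previous work

Apart from the rates (3) and (5) and a slightly smaller constant in (4), the theorem is due to Jourdain and Reygner [JR]. It collects the main results of that paper:

- Part A contains their Proposition 3.2 and Corollary 3.6.
- Part B contains their Propositions 4.1, 4.4 and 4.5.
- Part C, together with (4), contains their Propositions 2.1, 2.2 and 2.5 and Corollary 2.6.

The two weights in case (i) are interchanged by a misprint in their Proposition 2.1. Ours agree with their Lemma 2.3 and Proposition 2.5.

The selection in case (i) goes back to Bafico and Baldi [BB] and Veretennikov [V2]. Trevisan [T] gave a short proof for symmetric drifts, which covers $b^-=-b^+$. Pilipenko and Proske [PP1] and Kulik and Pilipenko [KP] treat more general drifts that are singular on one hyperplane, using exit time estimates and, in [KP], a general averaging principle. For Parts A and B with arbitrary $n$, the simplest proofs I know of are those of [JR].

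### What is new

**Part A.** In [JR] the ranked process is represented as a reflected Brownian motion and compared with the solution of a Skorokhod problem. The labels are then recovered in two stages, using time windows around all the collisions, a Markov restart, and flow and contraction properties of the sticky dynamics. Here the rearrangement inequality replaces the theory of reflection. The labels are read off at a single time, and one pathwise estimate treats all initial conditions.

**Part B.** In [JR] the velocity comes from the Feller property and from cited results on existence, uniqueness and ergodicity of invariant measures, the pointwise ergodic theorem, and its extension to all starting points. We use no ergodic theorem and no compactness. One inequality, proved by induction, gives the stationary law, its uniqueness, the law of large numbers and the rate.

**Part C.** One application of the martingale convergence theorem replaces the exit problem, the Laplace asymptotics and the intermediate scale $\epsilon^{3/4}$ in the appendix of [JR].

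I keep several steps of [JR] that are already short: Lemma 1, the scaling, the summation by parts in §4.1, the symmetry argument in §3.3, cases (iv) and (v), and the restart at the meeting time in §5. The induction in Lemma 2 is an additive version of an argument of Hairer and Mattingly [HM]. Inequality (7) is the known normal cone description of sticky particles [NS, BGSW, JR], and concavity of the gaps between sticky particles is also a known idea (compare [H]). Scaling is applied to Peano problems in [PP2], and the scale function argument is classical [KS, §5.5]. All the steps needed are proved below.

## 2. Preliminaries

A stochastic differential equation with bounded Borel drift and nondegenerate additive Brownian noise has a pathwise unique strong solution [V1]. The solution is therefore unique in law and Markov. Beyond this we use only textbook probability: Itô's formula, Girsanov's theorem, Doob's inequality, martingale convergence and maximal coupling.

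By Girsanov's theorem, $X^\epsilon_t$ has a density for each $t>0$, so its coordinates are almost surely distinct.

For $\epsilon\le1$ we have $\|X^\epsilon\|_T\le|x^0|+T\max|b|+\sqrt2\|W\|_T$. Hence locally uniform convergence in probability implies convergence in mean. So does convergence in law to a deterministic path.

If $x^0=0$, then Brownian scaling and the identity $\Sigma(\epsilon x)=\Sigma x$ give
$$
(X^\epsilon_t)_{t\ge0}\overset{\text{law}}=(\epsilon X^1_{t/\epsilon})_{t\ge0}. \tag{6}
$$

**Lemma 1.** *Let $U$ be progressively measurable with $\mathbb E\|U\|_T^2<\infty$. Suppose that, almost surely,*
$$
|U_t|^2\le2\sqrt{2\epsilon}\int_0^t\langle U_s,dW_s\rangle+2k\epsilon t\qquad(t\le T).
$$
*Then $\mathbb E\|U\|_T^2\le(2k+4\sqrt{2k})\,\epsilon T$.*

*Proof.* Let $M_t$ be the stochastic integral. Taking expectations gives $\mathbb E|U_t|^2\le2k\epsilon t$, so $\mathbb EM_T^2\le k\epsilon T^2$. By Doob's inequality, $\mathbb E\|M\|_T\le2\sqrt{k\epsilon}\,T$. Now take the supremum and then the expectation in the hypothesis. ∎

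## 3. Proof of Part A

Write $X=X^\epsilon$ and $Y=X^\uparrow$.

### 3.1 Two properties of sticky particles

Both properties hold because a merger slows down the left cluster and speeds up the right one. The first is
$$
\langle y-\xi_t,\ \beta-\dot\xi_t\rangle\le0\qquad(y\in D), \tag{7}
$$
where $\dot\xi$ is the right derivative.

Indeed, a merger transfers some momentum $m\ge0$ from the left cluster to the right one. This changes $\langle y,\dot\xi\rangle$ by $m(\bar y_{\rm right}-\bar y_{\rm left})\ge0$, where the bars denote averages over the two clusters. Before any merger the velocity is $\beta$, so $\langle y,\beta-\dot\xi_t\rangle\le0$. Also $\langle\xi_t,\beta-\dot\xi_t\rangle=0$, since on each cluster $\xi_t$ is constant and $\beta-\dot\xi_t$ has sum zero. This proves (7).

By (7), the distance between two sticky paths with the same $\beta$ cannot increase. So the order of simultaneous mergers does not affect $\xi$.

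The second property concerns the gap $g_k=\xi_{k+1}-\xi_k\ge0$. Let $\theta_k\in[0,\infty]$ be the time at which $k$ and $k+1$ join the same cluster. Then
$$
g_k\text{ is concave on }[0,\theta_k)\text{ and zero on }[\theta_k,\infty). \tag{8}
$$
Indeed, before $\theta_k$, particle $k$ is the right end of its cluster, so mergers can only speed it up. Likewise they can only slow down particle $k+1$.

### 3.2 The ranked positions

Put $\pi_t=\Sigma X_t$ and $U_t=X_t-\xi_t^{\pi_t}=(Y_t-\xi_t)^{\pi_t}$. By the rearrangement inequality, $\pi_t$ minimizes $|X_t-\xi_t^\pi|$ over $\pi\in S_n$. Hence for $s<s'$, writing $\Delta$ for increments over $[s,s']$,
$$
|U_{s'}|^2\le|X_{s'}-\xi_{s'}^{\pi_s}|^2
=|U_s|^2+2\langle U_s,\Delta X\rangle-2\langle Y_s-\xi_s,\Delta\xi\rangle+|\Delta X-(\Delta\xi)^{\pi_s}|^2 .
$$

Sum this over a partition of $[0,t]$ and let the mesh tend to zero. For each $s>0$, the process $U$ is almost surely continuous at $s$, because $X_s$ has no ties. By dominated convergence, its step approximations converge in $L^2(ds\otimes d\mathbb P)$. Thus $\sum\langle U_s,\Delta X\rangle\to\int_0^t\langle U_s,dX_s\rangle$ in $L^2$. The next sum is a Riemann–Stieltjes sum. The last sum tends to $2n\epsilon t$ in probability, since $\Delta X-(\Delta\xi)^{\pi_s}=\sqrt{2\epsilon}\,\Delta W+O(s'-s)$.

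As $U_0=0$ and $\langle U_s,\beta^{\pi_s}\rangle=\langle Y_s-\xi_s,\beta\rangle$, we obtain
$$
|U_t|^2\le2\int_0^t\langle Y_s-\xi_s,\beta-\dot\xi_s\rangle\,ds+2\sqrt{2\epsilon}\int_0^t\langle U_s,dW_s\rangle+2n\epsilon t .
$$
Both sides are continuous, since $|U_t|=|Y_t-\xi_t|$, so almost surely this holds for all $t$. The first integral is nonpositive by (7), and Lemma 1 gives (2).

### 3.3 The labels

Fix $t_0\in(0,T]$ smaller than every positive $\theta_k$. A nonnegative concave function that vanishes at an interior point vanishes identically. So by (8), for each $k$, either $g_k\equiv0$ or $g_k(t_0)>0$. Let $\gamma>0$ be a lower bound for the nonzero numbers among all the $g_k(0)$ and $g_k(t_0)$.

Define $\sigma=\sigma^\epsilon\in\bar\Sigma x^0$ by sorting the labels by initial position and breaking ties by position at time $t_0$. By uniqueness in law, permuting labels with equal initial positions preserves the law of $X$. Such a permutation $\pi$ replaces $\sigma$ by $\pi\circ\sigma$, and these permutations act transitively on $\bar\Sigma x^0$. Hence $\sigma$ is uniform.

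Put $\delta=\|Y-\xi\|_T$. In view of (2), it remains to prove the pathwise bound
$$
|X_{\sigma(i)}(t)-\xi_i(t)|\le C\delta\qquad(t\le T,\ 1\le i\le n), \tag{9}
$$
with $C$ deterministic and independent of $\epsilon$. Let $j$ be the rank of label $\sigma(i)$ at time $t$. The left side of (9) is at most $\delta+|\xi_j(t)-\xi_i(t)|$. If $2\delta\ge\gamma$, this is at most $(1+4\|\xi\|_T/\gamma)\delta$.

Suppose then that $2\delta<\gamma$. By (8), the set
$$
J_k=\{s\le T:\ g_k(s)>2\delta\}
$$
is an interval. If it is nonempty, it contains $t_0$. On $J_k$ we have $Y_k<Y_{k+1}$, so by continuity *the set of labels of the $k$ leftmost particles is constant on $J_k$*.

If $g_k(0)>0$, then $J_k$ contains both $0$ and $t_0$. Particles with different initial positions are therefore still in their initial order at time $t_0$, which means that $\sigma=\Sigma X_{t_0}$.

So label $\sigma(i)$ has rank $i$ at time $t_0$ and rank $j$ at time $t$. Consequently $t\notin J_k$ whenever $\min(i,j)\le k<\max(i,j)$. Adding these gaps gives $|\xi_j(t)-\xi_i(t)|\le2(n-1)\delta$. This proves (9), and hence (3). ∎

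## 4. Proof of Part B

### 4.1 Aggregation

Put $a(z)=\Pi b(\Sigma z)$. Since $\Sigma\Pi x=\Sigma x$, the process $Z=Z^\epsilon$ solves
$$
dZ_t=a(Z_t)\,dt+\sqrt{2\epsilon}\,\Pi\,dW_t
$$
in $H$, where $\Pi W$ is a standard Brownian motion in $H$.

The partial sum $p_k(\sigma)=\sum_{i\le k}(\Pi b(\sigma))_{\sigma(i)}$ equals $k(n-k)/n$ times the difference of the two sides of (SC). Thus $c=n^{-1/2}\min_{k<n,\,\sigma}p_k(\sigma)$ is nonnegative, and it is positive if (SC) is strict. For $z\in H$ and $\sigma=\Sigma z$, summation by parts gives
$$
\langle z,a(z)\rangle=-\sum_{k<n}p_k(\sigma)\,(z_{\sigma(k+1)}-z_{\sigma(k)})
\le-c\sqrt n\,(\max_iz_i-\min_iz_i)\le-c|z|.
$$
By Itô's formula, from any starting point,
$$
|Z_t|^2+2c\int_0^t|Z_s|\,ds\le|Z_0|^2+2\sqrt{2\epsilon}\int_0^t\langle Z_s,dW_s\rangle+2d\epsilon t .
$$
For $Z_0=0$, Lemma 1 gives (4).

From now on $c>0$ and $Z=Z^1$. Constants depend only on $n$ and $b$, and a subscript $z$ indicates the starting point. Taking expectations above gives
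$$
\mathbb E_z|Z_t|^2+2c\int_0^t\mathbb E_z|Z_s|\,ds\le|z|^2+2d\,t. \tag{10}
$$

### 4.2 Dependence on the starting point

Let $P_t$ be the transition semigroup of $Z$. For a Borel function $f:H\to[0,1]$, put $u_t=\int_0^tP_sf\,ds$. Write $r(z,z')=(|z|^2+|z'|^2)^{1/2}$.

**Lemma 2.** *There is a constant $K$ such that, for all $f,t,z,z'$,*
$$
|u_t(z)-u_t(z')|\le K+\tfrac2c\,r(z,z').
$$

*Proof.* Put $m=\sup|a|$, $A=4d+4cm$, $R=A/c$ and $r=r(z,z')$. Let $(\eta,\eta')$ be a maximal coupling of $P_1(z,\cdot)$ and $P_1(z',\cdot)$, so that
$$
\mathbb P(\eta=\eta')=\inf_{B\text{ Borel}}\big[P_1(z,B)+P_1(z',B^c)\big].
$$

*Distant pairs move inward.* For $s\le1$ we have $\mathbb E_z|Z_s|\ge|\mathbb E_zZ_s|\ge|z|-m$. Then (10) gives $\mathbb E_z|Z_1|^2\le|z|^2-2c|z|+A/2$. By Jensen's inequality and $|z|+|z'|\ge r$,
$$
\mathbb E\,r(\eta,\eta')\le\sqrt{r^2-2cr+A}\le
\begin{cases}r-c/2&\text{if }r\ge R,\\ r+\sqrt A&\text{if }r<R.\end{cases} \tag{11}
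$$
The first case uses $\sqrt x\le(x+r^2)/(2r)$.

*The other pairs meet with probability bounded below.* Let $|z|\le R$. On $[0,1]$, the process $Z_s-(1-s)z$ starts at $0$, ends at $Z_1$, and has drift $a(Z_s)+z$, which is bounded by $m+R$. Girsanov's theorem removes this drift by a density $\mathcal E$ with $\mathbb E_z\mathcal E^2\le\Lambda:=e^{(m+R)^2/2}$. Under the new measure, $Z_1$ has the law $\nu$ of $\sqrt2\,\Pi W_1$, where $W_1$ is the value at time $1$. By the Cauchy–Schwarz inequality,
$$
\nu(B)^2=\big(\mathbb E_z[\mathcal E\,\mathbf 1_B(Z_1)]\big)^2\le\Lambda\,P_1(z,B).
$$
Since $\nu(B)^2+\nu(B^c)^2\ge1/2$, it follows that
$$
\mathbb P(\eta=\eta')\ge\alpha:=1/(2\Lambda)\qquad\text{if }r<R. \tag{12}
$$

*Induction.* Take $K=(1+2\sqrt A/c)/\alpha$. The claim holds for $t\le1$, because then $0\le u_t\le1\le K$. Suppose that it holds at time $t$ for all pairs of points. Since $u_{t+1}=u_1+P_1u_t$,
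$$
|u_{t+1}(z)-u_{t+1}(z')|\le1+K\,\mathbb P(\eta\ne\eta')+\tfrac2c\,\mathbb E\,r(\eta,\eta').
$$
If $r\ge R$, then by (11) the right side is at most $1+K+\frac2c(r-\frac c2)$. If $r<R$, then by (11) and (12) it is at most $1+K(1-\alpha)+\frac2c(r+\sqrt A)$. Both bounds equal $K+\frac2cr$. ∎

### 4.3 The stationary law

The quantity
$$
\int_0^s\mathbb E_0\,u_t(Z_q)\,dq=\int_0^s\!\!\int_0^tP_{q+q'}f(0)\,dq'\,dq
$$
is symmetric in $s$ and $t$. By Lemma 2 and (10), it differs from $s\,u_t(0)$ by at most $Cs$. By symmetry, it differs from $t\,u_s(0)$ by at most $Ct$. Dividing by $st$ gives
$$
\Big|\frac{u_t(0)}t-\frac{u_s(0)}s\Big|\le C\Big(\frac1t+\frac1s\Big).
$$
This bound is uniform in $f$. The probability measures $\mu_t=t^{-1}\int_0^tP_q(0,\cdot)\,dq$ are therefore Cauchy in total variation as $t\to\infty$. Let $\mu$ be their limit. Letting $s\to\infty$ and using Lemma 2 again, we get
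$$
|u_t(z)-t\mu(f)|\le C(1+|z|). \tag{13}
$$

The law $\mu$ is stationary, because $|\mu_t(P_sf)-\mu_t(f)|\le s/t$. If $\mu'$ is any stationary law, then $\mu'(f)=\mu'(u_t/t)\to\mu(f)$ by (13) and bounded convergence. Hence $\mu'=\mu$.

### 4.4 Time averages and the velocity

Let $g=f-\mu(f)$ and $I_t=\int_0^tg(Z_s)\,ds$. By the Markov property and (13),
$$
\big|\mathbb E_z[I_T-I_t\mid\mathcal F_t]\big|\le C(1+|Z_t|)\qquad(t\le T). \tag{14}
$$
Since $|g|\le1$, this and (10) give
$$
\mathbb E_zI_T^2=2\int_0^T\mathbb E_z\big[g(Z_t)(I_T-I_t)\big]\,dt\le C(T+|z|^2).
$$
Thus $\sum_k\mathbb E_z(I_{k^2}/k^2)^2<\infty$, so $I_{k^2}/k^2\to0$ almost surely. As $I$ is $1$-Lipschitz, $I_t/t\to0$ almost surely. By linearity, this proves the law of large numbers for every bounded Borel $f$.

Now let $z=0$. By (14), $I_t$ is within $C(1+|Z_t|)$ of the martingale $\mathbb E_0[I_T\mid\mathcal F_t]$. Doob's inequality and (4) give $\mathbb E_0\|I\|_T^2\le C(1+T)$. Since also $\|I\|_T\le T$, we have $\mathbb E_0\|I\|_T^2\le CT$ for all $T$.

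Write $I^{(\sigma)}$ for the process $I$ with $f=\mathbf 1_{\{\Sigma z=\sigma\}}$. Then
$$
X^1_t-Vt=\sum_\sigma b(\sigma)I^{(\sigma)}_t+\sqrt2\,W_t .
$$
This gives (5) for $\epsilon=1$ and all $T$. The scaling (6) then gives it for all $\epsilon$. Finally, letting $\epsilon\to0$ in (4) and (5) shows that $\Pi V=0$, so the coordinates of $V$ are equal. ∎

## 5. Proof of Part C

In this section the subscripts $1,2$ denote coordinates. Put $G^\epsilon=X_1^\epsilon-X_2^\epsilon$ and $B=(W_1-W_2)/\sqrt2$. Then
$$
dG^\epsilon_t=\ell(G^\epsilon_t)\,dt+2\sqrt\epsilon\,dB_t,\qquad
\ell=b^-\mathbf 1_{(-\infty,0]}+b^+\mathbf 1_{(0,\infty)}.
$$
First let $x^0_1=x^0_2$. By translation we may assume $x^0=0$.

**Cases (i)–(iii).** Exchanging the labels turns (iii) into (ii), so assume $b^+>0$. Write $G=G^1$ and
$$
h(x)=\int_0^xe^{-y\ell(y)/2}\,dy .
$$
This function is strictly increasing, $C^1$ and piecewise $C^2$, and it satisfies $2h''+\ell h'=0$ away from $0$. By Itô's formula, which is valid for such functions, $h(G_t)$ is a local martingale. It is bounded above by $h(+\infty)=2/b^+$, so it converges almost surely to a finite limit.

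Hence $G_t$ converges to some $G_\infty\in[-\infty,+\infty]$. This limit is almost surely infinite, because the increments $G_{k+1}-G_k$ differ by a bounded amount from i.i.d. Gaussian variables and so do not tend to zero.

If $b^-\ge0$, then $h(-\infty)=-\infty$, which forces $G_\infty=+\infty$. If $b^-<0$, then $h(-\infty)=2/b^-$, and $h(G)$ is a bounded martingale started at $0$. In that case $p=\mathbb P(G_\infty=+\infty)$ satisfies $p/b^++(1-p)/b^-=0$, that is, $p=b^+/(b^+-b^-)$.

In both cases the order of the two particles is eventually constant. So $X^1_t/t\to V$ almost surely, where $V=b(21)$ if $G_\infty=+\infty$ and $V=b(12)$ otherwise. It follows that $\epsilon X^1_{t/\epsilon}\to Vt$ locally uniformly, almost surely. By (6), $X^\epsilon\to Vt$ in law. The convergence is in mean when $V$ is deterministic.

**Cases (iv) and (v).** Put $\zeta^\epsilon_t=\int_0^t\mathbf 1_{\{G^\epsilon_s\le0\}}\,ds$. Then
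$$
X^\epsilon_t=b(12)\zeta^\epsilon_t+b(21)(t-\zeta^\epsilon_t)+\sqrt{2\epsilon}\,W_t,\qquad
G^\epsilon_t=(b^--b^+)\zeta^\epsilon_t+b^+t+2\sqrt\epsilon\,B_t .
$$
Here (SC) holds, so (4) gives $\mathbb E\|G^\epsilon\|_T^2\le(4+8\sqrt2)\,\epsilon T$. In case (iv), the second identity then yields $\zeta^\epsilon_t\to\rho t$ locally uniformly in probability. In case (v), it yields $\zeta^\epsilon=\zeta$. The first identity gives the limit of $X^\epsilon$ in both cases.

**Distinct initial positions.** Let $x_1^0>x_2^0$, and set $t^*=\infty$ if $b^+\ge0$. Until the first meeting time $\tau^\epsilon$,
$$
X^\epsilon_t=x^0+b(21)t+\sqrt{2\epsilon}\,W_t .
$$
Thus $\tau^\epsilon$ is the first zero of $x_1^0-x_2^0+b^+t+2\sqrt\epsilon\,B_t$, and $\tau^\epsilon\to t^*$ almost surely. This settles the case $b^+\ge0$.

If $b^+<0$, then $\tau^\epsilon$ is almost surely finite. The process $\hat X^\epsilon=X^\epsilon_{\tau^\epsilon+\cdot}-X^\epsilon_{\tau^\epsilon}$ solves (1) from $0$, driven by the Brownian motion $W_{\tau^\epsilon+\cdot}-W_{\tau^\epsilon}$. By (iii) or (iv), it converges to $Vt$ locally uniformly in probability. It remains to let $\epsilon\to0$ in
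$$
X^\epsilon_t=x^0+b(21)(t\wedge\tau^\epsilon)+\sqrt{2\epsilon}\,W_{t\wedge\tau^\epsilon}+\hat X^\epsilon_{(t-\tau^\epsilon)^+}.\qquad∎
$$
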